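\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\tE}{\widetilde{\mathcal E}}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title{\bf Stabilization of a piezoelectric system:\\ a proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} {\small We give a short proof of the theorem of
Ammari and Nicaise on the exponential decay of a piezoelectric system damped
on the boundary of a strictly star-shaped domain. The multiplier method is
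applied to an easier boundary condition, and one reciprocity identity carries
the decay over to the given one. The proof is valid on Lipschitz domains and
allows any bounded coupling matrix on the boundary.}

\section{Introduction}

A piezoelectric body is described by its displacement $u$, the electric field
$E$ and the magnetic field $H$. Suppose that it fills a bounded Lipschitz
domain $\Om\subset\R^3$, with boundary $\Gamma$ and outer unit normal $\nu$.
Let $\gamma(u)$ be the symmetric part of $\nabla u=(\partial_ju_i)_{ij}$. The
stress and the electric displacement are
\[
\sigma(u,E)=\sigma(u)-e^\top E,\qquad D=\eps E+e\gamma(u),
\]
where, with summation over repeated indices,
\[
\sigma(u)_{ij}=a_{ijkl}\gamma_{kl}(u),\qquad
(e\gamma)_k=e_{kij}\gamma_{ij},\qquad (e^\top E)_{ij}=e_{kij}E_k .
\]
The permittivity $\eps$ and the permeability $\mu$ are positive constants.
The two tensors are real and constant, with $a_{ijkl}=a_{jikl}=a_{klij}$ and
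$e_{kij}=e_{kji}$, and there is $\alpha_0>0$ such that
\begin{equation}\label{ellip}
a_{ijkl}\gamma_{ij}\gamma_{kl}\ge\alpha_0|\gamma|^2
\quad\text{for all real symmetric matrices }\gamma .
\end{equation}
Given $A>0$ and $Q\in L^\infty(\Gamma,\C^{3\times3})$, we study the initial
value problem for
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
\partial_t^2u=\dv\sigma(u,E)&\text{in }\Om\times\R_+,\\[1mm]
\partial_tD=\curl H,\quad \mu\,\partial_tH=-\curl E
 &\text{in }\Om\times\R_+,\\[1mm]
\dv D=\dv H=0&\text{in }\Om\times\R_+,\\[1mm]
(H-Q^*\partial_tu+E\times\nu)\times\nu=0&\text{on }\Gamma\times\R_+,\\[1mm]
\sigma(u,E)\nu+Q(E\times\nu)+Au+\partial_tu=0&\text{on }\Gamma\times\R_+ .
\end{array}\right.
\end{equation}
Its energy is
\begin{equation}\label{energy}
\cE=\frac12\int_\Om\big(|\partial_tu|^2+\sigma(u):\gamma(u)
+\eps|E|^2+\mu|H|^2\big)+\frac A2\int_\Gamma|u|^2 .
\end{equation}

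\begin{remark}
The fields may be complex. The scalar product of two fields then means the
real part of their Hermitian product, and all Hilbert spaces are taken over
$\R$. Since $Q$ is the only complex coefficient, a computation that does not
involve it can be done on real and imaginary parts separately.
\end{remark}

Decay results for particular systems of this kind are due to Kapitonov and
Perla Menzala \cite{KP} and to Nicaise \cite{N}; the quasi-static model is
treated in \cite{KMP}. For elasticity alone see \cite{BHL,Horn}, and
\cite{CN} for recent time-harmonic estimates.

The closest work is that of Ammari and Nicaise \cite{AN}. They show that $\cE$
decays exponentially if $\Om$ is strictly star-shaped and $Q=\alpha I$, with
$\alpha$ of class $C^1$ and $\nabla\alpha$ small. They apply the multiplier
identity of \cite{KP} to \eqref{sys} and meet two obstacles. First, the
identity controls only $\gamma(u)$ on $\Gamma$, whereas its error terms contain
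all of $\nabla u$. This is handled by the tangential integrations by parts of
\cite{BHL} and by a further computation which needs the special form of $Q$.
Second, the term $\int_0^T\!\int_\Gamma|u|^2$ cannot be absorbed directly when
$A$ is large. Following an idea of \cite{CR}, it is estimated by means of three
elliptic boundary value problems, a vector potential and $H^2$ regularity.

We avoid both obstacles by applying the multiplier to a different problem. In
it $Q=0$, the constant $A$ is small, and a null Lagrangian is added to the
energy density so that the density controls $\nabla u$ pointwise. Young's
inequality then absorbs the boundary terms. The two problems have the same
equations inside $\Om$, so the pairing of their solutions changes in time only
through boundary terms, and these are bounded by the dissipation. None of the
constructions listed above is needed, nor any assumption on $Q$.

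The ingredients have a history. The null Lagrangian is the one behind the
classical pseudo-stress of elastostatics, cf.\ \cite{DKV}. Feedbacks with
extra tangential derivatives were used to make multipliers work in
\cite{L,PT}; in \cite{Horn} such terms are removed by microlocal trace
estimates. Pairing with a time-reversed damped solution is the idea of
Russell's principle \cite{R}. To justify the multiplier on a Lipschitz domain
we combine difference quotients with convexity, in the spirit of \cite{S}, and
use the homotopy formula from Poincar\'e's lemma.

Section 2 puts both problems into one variational form and solves it.
Section 3 proves the exponential decay.

\section{Well-posedness of the problem}

Write $H_\tau=\nu\times(H\times\nu)$ and let
\begin{align*}
J&=\{D\in L^2(\Om)^3:\ \dv D=0\},\\
W&=\{H\in L^2(\Om)^3:\ \curl H\in L^2(\Om)^3,\ H\times\nu\in L^2(\Gamma)^3\},
\end{align*}
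with their natural norms. We use the following standard facts, which hold on
every bounded Lipschitz domain.
\begin{itemize}
\item Korn's inequality:
$\|u\|_{H^1(\Om)}^2\le C\big(\int_\Om|\gamma(u)|^2+\int_\Gamma|u|^2\big)$.
\item $C^\infty(\overline\Om)^3$ is dense in $W$ \cite{BBCD}. Hence
$\int_\Om(E\cdot\curl H-\curl E\cdot H)=\int_\Gamma(E\times\nu)\cdot H_\tau$
for $E,H\in W$.
\item $C^\infty(\overline\Om)^3$ is dense in $\{H\in W:\dv H\in L^2(\Om)\}$
for the norm $\|H\|_W+\|\dv H\|_{L^2(\Om)}$ \cite{CD}.
\end{itemize}
As in \cite{AN}, a solution of \eqref{sys} is called \emph{strong} if
$u\in C^1(\R_+,H^1(\Om)^3)$, if $\partial_tu,E,H\in C^1(\R_+,L^2(\Om)^3)$, and
if $E,H\in C(\R_+,W)$.

We group the unknowns as $z=(u,D)$ and $y=(v,H)$, where $v=\partial_tu$, and
regard $E=\eps^{-1}(D-e\gamma(u))$ as a function of $z$. Primes will denote a
second set of such fields. Put
\[
X=H^1(\Om)^3\times J,\qquad Y=L^2(\Om)^3\times J,\qquad V=H^1(\Om)^3\times W,
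\]
and define $R:V\to X$ by $Ry=(v,\curl H)$. Let
\[
(y,y')=\int_\Om(v\cdot v'+\mu H\cdot H'),\qquad
(y,y')_\Gamma=\int_\Gamma(v\cdot v'+H_\tau\cdot H'_\tau),
\]
with associated norm $\|y\|$ and seminorm $\|y\|_\Gamma$. With
$p=p(z)=(\nabla u,D)$, introduce the symmetric forms
\begin{align*}
q(p,p')&=\sigma(u):\gamma(u')+\eps E\cdot E'
        =\sigma(u,E):\nabla u'+E\cdot D',\\
a(z,z')&=\int_\Om q(p,p')+A\int_\Gamma u\cdot u',\\
b(y,y')&=\int_\Gamma\big(v\cdot v'+(Q^*v-H)_\tau\cdot(Q^*v'-H')_\tau\big).
\end{align*}
By Korn's inequality and the boundedness of $Q$,
\begin{equation}\label{equiv}
a(z,z)\simeq\|z\|_X^2\ \text{ on }X,\qquad
b(y,y)\simeq\|y\|_\Gamma^2\ \text{ on }V,
\end{equation}
where $\simeq$ means that each side is at most a constant times the other.

For a strong solution and $y'\in V$, Green's formulas give
\[
(\partial_ty,y')+a(z,Ry')
=\int_\Gamma\big((\sigma(u,E)\nu+Au)\cdot v'+(E\times\nu)\cdot H'_\tau\big).
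\]
The first boundary condition says that $E\times\nu=(Q^*v-H)_\tau$. Together
with the second, it turns the right-hand side into $-b(y,y')$. Thus
\begin{equation}\label{var}
\partial_tz=Ry,\qquad
(\partial_ty,y')+a(z,Ry')+b(y,y')=0\quad\text{for all }y'\in V .
\end{equation}
Conversely, \eqref{var} gives back \eqref{sys}: use test fields of compact
support first, then arbitrary smooth ones. A solution of \eqref{var} is called
strong if $(z,y)\in C^1(\R_+,X\times Y)$ and $y\in C(\R_+,V)$. The energy
\eqref{energy} equals $\frac12(a(z,z)+\|y\|^2)$.

\begin{lemma}\label{wp}
Let $a$ and $b$ be any symmetric bilinear forms satisfying \eqref{equiv}. Then
\eqref{var} has a strong solution for all initial data in a dense subspace of
$X\times Y$. For every strong solution, $\cE=\frac12(a(z,z)+\|y\|^2)$ satisfies
\begin{equation}\label{diss}
\cE(S)-\cE(T)=\int_S^Tb(y,y)\,dt,\qquad 0\le S\le T .
\end{equation}
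\end{lemma}

\begin{proof}
Taking $y'=y$ gives \eqref{diss}. Equip $X\times Y$ with the scalar product
$a(z,z')+(y,y')$. Set $\cA(z,y)=(Ry,f)$ whenever $z\in X$, $y\in Y\cap V$ and
there is $f\in Y$ with
\[
(f,y')=-a(z,Ry')-b(y,y')\quad\text{for all }y'\in V .
\]
The product of $\cA(z,y)$ with $(z,y)$ is $-b(y,y)$. So $\cA$ is dissipative,
and its graph norm controls $\|y\|_V$.

Given $(z_0,y_0)\in X\times Y$, the Lax--Milgram lemma provides $y\in V$ with
\[
(y,y')+a(Ry,Ry')+b(y,y')=(y_0,y')-a(z_0,Ry')\quad\text{for all }y'\in V .
\]
The choice $y'=(0,\nabla\varphi)$, $\varphi\in C_c^\infty(\Om)$, shows that
$y\in Y$. With $z=z_0+Ry$ we get $(I-\cA)(z,y)=(z_0,y_0)$. By the
Lumer--Phillips theorem in Hilbert space \cite{P}, $\cA$ is densely defined
and generates a contraction semigroup. Data in its domain give strong
solutions.
\end{proof}

\section{Exponential stability}

From now on $\Om$ is strictly star-shaped: for some $x_0\in\R^3$ and
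$\delta>0$,
\begin{equation}\label{star}
(x-x_0)\cdot\nu(x)\ge\delta\quad\text{for almost every }x\in\Gamma .
\end{equation}
We place the origin at $x_0$. The letter $C$ denotes positive constants that
depend only on $\Om$, $x_0$, the material coefficients, $A$ and
$\|Q\|_{L^\infty}$.

We first define the comparison problem. Let $\kappa=\alpha_0/2$ and
\[
n(\nabla u,\nabla u')=\partial_iu_i\,\partial_ju'_j-\partial_iu_j\,\partial_ju'_i,
\qquad N(u,u')=\int_\Om n(\nabla u,\nabla u').
\]
Set $\tilde q(p,p')=q(p,p')+\kappa\,n(\nabla u,\nabla u')$. Since
$n(\nabla u,\nabla u)=|\dv u|^2+|\nabla u|^2-2|\gamma(u)|^2$, condition
\eqref{ellip} gives the pointwise bound
\begin{equation}\label{pos}
\tilde q(p,p)\ge\kappa|\nabla u|^2+\eps^{-1}|D-e\gamma(u)|^2\ge c\,|p|^2
\end{equation}
with $c>0$. The \emph{comparison problem} is \eqref{var} with $a$ and $b$
replaced by
\[
\tilde a(z,z')=\int_\Om\tilde q(p,p')+\tilde A\int_\Gamma u\cdot u',
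\qquad \tilde b(y,y')=(y,y')_\Gamma ,
\]
where $\tilde A>0$. Lemma \ref{wp} applies to it. We mark its solutions and
their energy with a tilde. Lemma \ref{key} below shows that, for a suitable
$\tilde A$, its strong solutions satisfy
\begin{gather}
\int_0^T\tE\,dt\le C\,\tE(0),\label{k1}\\
\int_0^T|N(\tilde u,w)|\,dt\le
C\,\tE(0)^{1/2}\Big(\int_0^T\!\!\int_\Gamma|w|^2\Big)^{1/2}\label{k2}
\end{gather}
for all $T>0$ and $w\in C([0,T],H^1(\Om)^3)$. These two bounds give an
observability estimate for \eqref{sys}.

\begin{theorem}\label{obs}
Assume \eqref{star}. For every strong solution of \eqref{sys} and every $T>0$,
\begin{equation}\label{obsest}
\cE(T)\le\frac CT\,\cE(0)
+C\int_0^T\!\!\int_\Gamma\big(|\partial_tu|^2+|E\times\nu|^2\big).
\end{equation}
\end{theorem}

\begin{proof}
The double integral equals $d:=\int_0^Tb(y,y)\,dt$. Take any strong solution
$(\tilde z,\tilde y)$ of the comparison problem and put
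\[
\Phi(t)=a\big(z(t),\tilde z(T-t)\big)-\big(y(t),\tilde y(T-t)\big).
\]
Test \eqref{var} with $\tilde y$, and the comparison problem with $y$. With
all fields carrying a tilde evaluated at time $T-t$, we find
\begin{align*}
\frac{d\Phi}{dt}
&=-\big[(\partial_ty,\tilde y)+a(z,R\tilde y)\big]
  +\big[(\partial_t\tilde y,y)+a(\tilde z,Ry)\big]\\
&=b(y,\tilde y)-(\tilde y,y)_\Gamma
  +(A-\tilde A)\int_\Gamma\tilde u\cdot v-\kappa N(\tilde u,v).
\end{align*}
By \eqref{equiv}, $\int_0^T\|y\|_\Gamma^2\,dt\le Cd$. Hence the integral over
$(0,T)$ of each of the four terms is at most $Cd^{1/2}\tE(0)^{1/2}$ in absolute
value. For the first two this follows from \eqref{diss} for the comparison
problem, for the third from \eqref{k1}, and for the fourth from \eqref{k2}
with $w(t)=v(T-t)$.

Since $\tE$ is non-increasing, \eqref{k1} also gives $\tE(T)\le C\tE(0)/T$.
The two energies define equivalent norms on $X\times Y$, so
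$|\Phi(0)|\le C\cE(0)^{1/2}\tE(T)^{1/2}$. Therefore
\[
a\big(z(T),\tilde z(0)\big)-\big(y(T),\tilde y(0)\big)=\Phi(T)
\le C\big(T^{-1/2}\cE(0)^{1/2}+d^{1/2}\big)\,\tE(0)^{1/2}.
\]
By Lemma \ref{wp} we may let $(\tilde z(0),\tilde y(0))$ tend to
$(z(T),-y(T))$ in $X\times Y$. The left-hand side tends to $2\cE(T)$, and the
limit of $\tE(0)$ is at most $C\cE(T)$. This proves \eqref{obsest}.
\end{proof}

\begin{theorem}\label{main}
Let $\Om$ be a bounded Lipschitz domain satisfying \eqref{star}, let $A>0$ and
let $Q\in L^\infty(\Gamma,\C^{3\times3})$. There are $M,\omega>0$ such that
every strong solution of \eqref{sys} satisfies
\[
\cE(t)\le Me^{-\omega t}\cE(0),\qquad t\ge0 .
\]
\end{theorem}

\begin{remark}
The main theorem of \cite{AN} is the case $Q=\alpha I$ with $\alpha\in C^1$
and $\nabla\alpha$ small. Here $M$ and $\omega$ depend on $Q$ only through
$\|Q\|_{L^\infty}$. By density, the estimate extends to all initial data in
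$X\times Y$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be the constant in \eqref{obsest} and take $T=2C$. By \eqref{diss},
$\cE(T)\le\frac12\cE(0)+C(\cE(0)-\cE(T))$, that is,
\[
\cE(T)\le\theta\,\cE(0),\qquad \theta=\frac{C+1/2}{C+1}<1 .
\]
Time translates of a strong solution are strong solutions, so
$\cE(kT)\le\theta^k\cE(0)$ for all integers $k\ge0$. As $\cE$ is
non-increasing, the theorem holds with $M=1/\theta$ and
$\omega=T^{-1}\log(1/\theta)$.
\end{proof}

It remains to prove \eqref{k1} and \eqref{k2}. We use the usual dilation
multiplier
\[
\cM z=\big((x\cdot\nabla)u+u,\ D\times x\big).
\]
For $z\in X$ it is only square integrable, so we average it over dilations to
obtain a test field. For $0<h<1/2$ put $\lambda=1-h$,
$\Om_h=\Om\setminus\lambda\Om$, and
\[
\cM_hz(x)=\frac1h\int_\lambda^1(\cM z)(sx)\,ds,\qquad
L_h(z)=\frac\lambda h\int_{\Om_h}\tilde q(p,p).
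\]
The quantity $L_h(z)$ replaces the boundary term
$\int_\Gamma(x\cdot\nu)\,\tilde q(p,p)$ of Rellich's identity.

We need two consequences of \eqref{star}. For $|\xi|<\delta$, the derivative
of the indicator function of $\Om$ along the field $x-\xi$ is the negative
measure $-(x-\xi)\cdot\nu\,dS$. So $\Om$ is star-shaped with respect to each
such $\xi$, whence $\lambda\Om\subset\Om$ and
$\dist(\lambda\Om,\Gamma)\ge\delta h$. Next, for smooth $f$ we have
$\frac d{ds}\int_{s\Om}f=s^2\int_\Om\dv_x\big(xf(sx)\big)\,dx$, and therefore
\begin{equation}\label{polar}
\int_{\Om_h}f=\int_\lambda^1\!\int_\Gamma f(sx)\,s^2\,(x\cdot\nu)\,dS\,ds .
\end{equation}
Finally, dilations are strongly continuous in $L^2$. So the operators
$\cM_h:X\to L^2(\Om)^6$ are uniformly bounded and converge strongly to $\cM$
as $h\to0$.

\begin{lemma}\label{mult}
The operator $\cM_h$ maps $X$ into $V$. There are constants $K,C>0$,
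independent of $h$ and $\tilde A$, such that for all $z=(u,D)\in X$,
$w\in H^1(\Om)^3$ and $y\in Y\cap V$,
\begin{align}
2\int_\Om\tilde q\big(p,p(R\cM_hz)\big)
 &\ge\int_\Om\tilde q(p,p)+L_h(z),\label{m1}\\
\|\cM_hz-(u,0)\|_\Gamma^2&\le K\,L_h(z),\label{m2}\\
|N(u,w)|^2&\le C\,L_h(z)\Big(\int_\Gamma|w|^2+h\int_\Om|\nabla w|^2\Big),
 \label{m3}\\
-2(y,\cM Ry)&\ge\|y\|^2-C\|y\|_\Gamma^2 .\label{m4}
\end{align}
\end{lemma}

\begin{proof}
\emph{Proof of \eqref{m1} and \eqref{m2}.} Suppose first that $z$ is smooth on
$\overline\Om$. Since $\dv D=0$, we have
$\curl(D\times x)=2D+(x\cdot\nabla)D$, and so $p(R\cM z)=2p+(x\cdot\nabla)p$.
It follows that
\begin{equation}\label{quot}
p(R\cM_hz)(x)=\frac1h\int_\lambda^1\frac d{ds}\big[s^2p(sx)\big]\,ds
=\frac{p(x)-p_\lambda(x)}h,\qquad p_\lambda(x)=\lambda^2p(\lambda x).
\end{equation}
As $\tilde q$ is positive,
$2\tilde q(p,p-p_\lambda)\ge\tilde q(p,p)-\tilde q(p_\lambda,p_\lambda)$.
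Moreover
$\int_\Om\tilde q(p_\lambda,p_\lambda)=\lambda\int_{\lambda\Om}\tilde q(p,p)$.
This gives \eqref{m1}.

The first component of $\cM_hz$ is $(u(x)-\lambda u(\lambda x))/h$, so
\[
\cM_hz(x)-(u(x),0)
=\frac1h\int_\lambda^1\big(\lambda\,(\nabla u)(sx)\,x,\ sD(sx)\times x\big)\,ds .
\]
By the Cauchy--Schwarz inequality and \eqref{polar}, the left-hand side of
\eqref{m2} is at most $Ch^{-1}\int_{\Om_h}|p|^2$. Now \eqref{m2} follows from
\eqref{pos}.

Smooth elements are dense in $X$, as one sees by dilating and then mollifying.
For fixed $h$, \eqref{quot} and \eqref{m2} bound $\|\cM_hz\|_V$ by a multiple
of $\|z\|_X$. Hence $\cM_h:X\to V$ is bounded, and both inequalities hold on
all of $X$.

\emph{Proof of \eqref{m3}.} Integration by parts gives $N(u,\varphi)=0$ for
$\varphi\in C_c^\infty(\Om)^3$, hence for $\varphi\in H_0^1(\Om)^3$. The
function $\chi=\max\{0,\,1-\dist(\cdot,\Gamma)/(\delta h)\}$ equals $1$ on
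$\Gamma$ and $0$ on $\lambda\Om$. Therefore
\[
|N(u,w)|^2=|N(u,\chi w)|^2\le C\int_{\Om_h}|\nabla u|^2\,
\Big(h^{-2}\int_{\Om_h}|w|^2+\int_\Om|\nabla w|^2\Big).
\]
By \eqref{pos}, $\int_{\Om_h}|\nabla u|^2\le ChL_h(z)$. For smooth $w$, insert
$w(sx)=w(x)-\int_s^1(\nabla w)(\zeta x)\,x\,d\zeta$ in \eqref{polar} to get
\[
\int_{\Om_h}|w|^2\le Ch\int_\Gamma|w|^2+Ch^2\int_\Om|\nabla w|^2 .
\]
This extends to $H^1(\Om)^3$ by density and yields \eqref{m3}.

\emph{Proof of \eqref{m4}.} For smooth real $v$ and $H$, the divergence
theorem and the formula $\curl H\times H=(H\cdot\nabla)H-\frac12\nabla|H|^2$
give
\begin{align*}
-2\int_\Om v\cdot\big((x\cdot\nabla)v+v\big)
 &=\int_\Om|v|^2-\int_\Gamma(x\cdot\nu)|v|^2,\\
-2\int_\Om H\cdot(\curl H\times x)
 &=\int_\Om\big(|H|^2-2(x\cdot H)\dv H\big)\\
 &\quad+\int_\Gamma\big((x\cdot\nu)(H_\nu^2-|H_\tau|^2)
   +2H_\nu\,x\cdot H_\tau\big),
\end{align*}
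where $H_\nu=H\cdot\nu$. By \eqref{star} and Young's inequality, the last
integrand is at least $-C|H_\tau|^2$. After this replacement, both relations
extend by the density results of Section 2 to $v\in H^1(\Om)^3$ and to
$H\in W$ with $\dv H\in L^2(\Om)$. When $\dv H=0$, the first plus $\mu$ times
the second gives \eqref{m4}.
\end{proof}

\begin{lemma}\label{key}
If $\tilde A=1/(4K)$, every strong solution of the comparison problem
satisfies \eqref{k1} and \eqref{k2}.
\end{lemma}

\begin{proof}
We drop the tildes on the solution. Write $\cM_hz=(u,0)+r$ and use $2\cM_hz$
as a test field. By \eqref{m1},
\[
2(\partial_ty,\cM_hz)+\int_\Om\tilde q(p,p)+L_h(z)
+\frac d{dt}\int_\Gamma|u|^2+2\tilde A\int_\Gamma|u|^2
\le-2\big(y+\tilde A(u,0),r\big)_\Gamma .
\]
By Young's inequality, \eqref{m2} and the choice of $\tilde A$, the right-hand
side is at most
\[
2K\|y+\tilde A(u,0)\|_\Gamma^2+\frac1{2K}\|r\|_\Gamma^2
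\le4K\|y\|_\Gamma^2+\tilde A\int_\Gamma|u|^2+\frac12L_h(z).
\]
Since $\partial_tz=Ry$, we obtain
\[
\frac d{dt}\Big(2(y,\cM_hz)+\int_\Gamma|u|^2\Big)
-2(y,\cM_hRy)+\tilde a(z,z)+\frac12L_h(z)\le4K\|y\|_\Gamma^2 .
\]
The differentiated quantity is bounded in absolute value by $C\tE(0)$,
uniformly in $t$ and $h$. Also $\int_0^T\|y\|_\Gamma^2\,dt\le\tE(0)$ by
\eqref{diss}. Integrate over $(0,T)$ and let $h\to0$. As $Ry\in C([0,T],X)$,
dominated convergence replaces $\cM_hRy$ by $\cM Ry$, and \eqref{m4} gives
\[
\int_0^T\big(\|y\|^2+\tilde a(z,z)\big)\,dt
+\frac12\limsup_{h\to0}\int_0^TL_h(z)\,dt\le C\,\tE(0).
\]
The bound on the first term is \eqref{k1}. By \eqref{m3},
\[
\Big(\int_0^T|N(u,w)|\,dt\Big)^2\le C\int_0^TL_h(z)\,dt\,
\Big(\int_0^T\!\!\int_\Gamma|w|^2+h\int_0^T\!\!\int_\Om|\nabla w|^2\Big),
\]
and letting $h\to0$ proves \eqref{k2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} K. Ammari and S. Nicaise, Stabilization of a piezoelectric
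system, \emph{Asymptot. Anal.} 73 (2011), 125--146; arXiv:1005.2545.

\bibitem{BBCD} F. Ben Belgacem, C. Bernardi, M. Costabel and M. Dauge, Un
r\'esultat de densit\'e pour les \'equations de Maxwell, \emph{C. R. Acad.
Sci. Paris S\'er. I} 324 (1997), 731--736.

\bibitem{BHL} R. Bey, A. Heminna and J.-P. Loh\'eac, Boundary stabilization of
the linear elastodynamic system by a Lyapunov-type method, \emph{Rev. Mat.
Complut.} 16 (2003), 417--441.

\bibitem{CN} T. Chaumont-Frelet and S. Nicaise, Frequency-explicit stability
estimates for time-harmonic elastodynamic problems in nearly incompressible
materials, arXiv:2403.07415.

\bibitem{CR} F. Conrad and B. Rao, Decay of solutions of the wave equation in
a star-shaped domain with nonlinear boundary feedback, \emph{Asymptotic Anal.}
7 (1993), 159--177.

\bibitem{CD} M. Costabel and M. Dauge, Un r\'esultat de densit\'e pour les
\'equations de Maxwell r\'egularis\'ees dans un domaine lipschitzien,
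\emph{C. R. Acad. Sci. Paris S\'er. I} 327 (1998), 849--854.

\bibitem{DKV} B. Dahlberg, C. Kenig and G. Verchota, Boundary value problems
for the systems of elastostatics in Lipschitz domains, \emph{Duke Math. J.} 57
(1988), 795--818.

\bibitem{Horn} M. A. Horn, Implications of sharp trace regularity results on
boundary stabilization of the system of linear elasticity, \emph{J. Math.
Anal. Appl.} 223 (1998), 126--150.

\bibitem{KMP} B. Kapitonov, B. Miara and G. Perla Menzala, Stabilization of a
layered piezoelectric 3-D body by boundary dissipation, \emph{ESAIM Control
Optim. Calc. Var.} 12 (2006), 198--215.

\bibitem{KP} B. Kapitonov and G. Perla Menzala, Uniform stabilization and
exact control of a multilayered piezoelectric body, \emph{Port. Math.} 60
(2003), 411--454.

\bibitem{L} J. Lagnese, Uniform asymptotic energy estimates for solutions of
the equations of dynamic plane elasticity with nonlinear dissipation at the
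boundary, \emph{Nonlinear Anal.} 16 (1991), 35--54.

\bibitem{N} S. Nicaise, Stability and controllability of the
electromagneto-elastic system, \emph{Port. Math.} 60 (2003), 37--70.

\bibitem{P} A. Pazy, \emph{Semigroups of Linear Operators and Applications to
Partial Differential Equations}, Springer, 1983.

\bibitem{PT} J.-P. Puel and M. Tucsnak, Boundary stabilization for the von
K\'arm\'an equations, \emph{SIAM J. Control Optim.} 33 (1995), 255--273.

\bibitem{R} D. L. Russell, Controllability and stabilizability theory for
linear partial differential equations: recent progress and open questions,
\emph{SIAM Rev.} 20 (1978), 639--739.

\bibitem{S} G. Savar\'e, Regularity results for elliptic equations in
Lipschitz domains, \emph{J. Funct. Anal.} 152 (1998), 176--201.

\end{thebibliography}
\end{document}
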